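# Power-law damping of sub-threshold phonons in a quasi-2D dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phonons of a quasi-2D dipolar Bose gas cannot decay below a critical momentum $p_c$, and their Landau damping is exponentially small at low temperature $T$. We show that four-phonon collisions nevertheless damp them at a rate that is a power of $T$, and we compute this rate. The amplitude for nearly collinear collisions is a sum of two positive terms, both proportional to the dipolar tail of the interaction. With increasing momentum $p$, the rate follows the laws $p^3T^2\ln(T/cp)$, $p^{1/2}T^{9/2}$ and $p^{-1/2}T^5$, where $c$ is the sound velocity. We obtain all three coefficients in closed form in terms of the dipole moment and the equation of state, without assuming weak interactions. For a weakly interacting gas we find the $T\to0$ rate throughout the window $p<p_c$. It grows as $(p_c-p)^{-9/2}$ towards the threshold.

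---

The lifetime of sound in a cold superfluid is controlled by the curvature of its dispersion relation. On a convex branch a phonon can split in two (Beliaev damping [1]) or merge with a thermal phonon (Landau damping). On a concave branch both channels are closed, and Landau and Khalatnikov showed that collisions between two phonons take over [2]. For short range forces in 3D, the resulting rate was obtained by Kurkjian, Castin and Sinatra [3], and the five-phonon process has recently been treated as well [4]. Two dimensions are more delicate: for a convex branch, the golden rule fails even as $T\to0$ [5].

The quasi-2D dipolar gas belongs to neither class, because its dispersion contains a negative, non-analytic $p^2$ term. Natu and Das Sarma showed that this term forbids Beliaev damping below a critical momentum [6], and Wilson and Natu extended the calculation to rotons and tilted dipoles [7]. Natu and Wilson found that Landau damping of the same modes is exponentially suppressed at low $T$ [8]. These works retain only three-phonon processes. Four-phonon damping has been computed for 1D dipolar gases [9] but, to our knowledge, not in 2D.

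Here we determine the lifetime of the modes left undamped in Ref. [6]. We find *power laws in $T$*, which at low temperature exceed the rate of Ref. [8] by an exponentially large factor. The method is that of Refs. [2,3]: the golden rule, applied to the tree amplitude of quantum hydrodynamics. Higher orders are estimated by power counting at the end.

We set $\hbar=k_B=1$ and consider bosons of mass $m$ and areal density $n$, with dipole moments $d$ normal to the plane. The in-plane Fourier transform of the dipolar potential is $g_d\,\delta(z-z')-2\pi d^2k\,e^{-k|z-z'|}$, with $g_d=8\pi d^2/3$. Averaging over any transverse profile gives

$$V(k)=V(0)-2\pi d^2k+O(k^2). \tag{1}$$

For a Gaussian profile of width $l_z=(m\omega_z)^{-1/2}$ and a contact coupling $g\ge0$, one has $V(0)=(g+g_d)/\sqrt{2\pi}\,l_z$ [6,10].

Write the local density as $n(1+\nu)$ and the irrotational velocity as $c\mathbf v$, and let $\rho=mn$. The Hamiltonian is

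$$H=\rho c^2\!\int\! d^2r\Big[\frac{(1+\nu)v^2}{2}+\frac{\nu(1-2\ell|\nabla|)\nu}{2}+\frac{e_3\nu^3}{6}+\frac{e_4\nu^4}{24}+\frac{\gamma(\nabla\nu)^2}{1+\nu}\Big]. \tag{2}$$

In terms of the ground state chemical potential $\mu(n)$,

$$mc^2=n\mu',\quad e_3=\frac{n\mu''}{\mu'},\quad e_4=\frac{n^2\mu'''}{\mu'},\quad \ell=\frac{\pi nd^2}{mc^2}.$$

We also define $\Lambda=(3+e_3)/2=1+d\ln c/d\ln n$. The spectrum is

$$E_k=ck\sqrt{W_k}\simeq ck(1-\ell k+\gamma k^2),\qquad W_k=1-2\ell k+2\gamma k^2. \tag{3}$$

We use Eq. (2) in two settings.

*(i) Weak coupling*, with $mV(0)\ll1$ and $\mu\ll\omega_z$. This is the model of Ref. [6] in its domain of validity. Here $e_3=e_4=0$, $\Lambda=3/2$ and $\gamma=1/8m^2c^2$. For all $k\lesssim\ell/\gamma$ we have $\ell k\lesssim\mu/\omega_z\ll1$. The $O(k^2)$ term of Eq. (1) is smaller than the $\gamma$ term by a factor of at most order $\mu/\omega_z$.

*(ii) Arbitrary coupling* in the uniform superfluid, with momenta tending to zero. Now Eq. (2) is the usual low energy effective theory, built on the exact $\mu(n)$. The non-analytic term comes from separations of order $1/k$, where the interaction is weak and of Hartree form, so it keeps its bare coefficient. Terms with two gradients are negligible, and we put $\gamma=0$.

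We first locate the window in which decay is forbidden. Equation (3) gives

$$E_k+E_q-E_{k+q}=\frac{2c\ell kq}{h(k+q)},\qquad h(K)=\frac1{1-K/p_c},\qquad p_c=\frac{2\ell}{3\gamma}. \tag{4}$$

In setting (ii), $h=1$. In setting (i), $p_c=16\pi mnd^2/3$, which is also the point where the group velocity returns to $c$ (the criterion used in Ref. [8]). The analytic estimate of Ref. [6], $\ell/\gamma$, is larger by $3/2$ because it neglects the dispersion of the decay products.

Below $p_c$, decay into any number of phonons is impossible. The moduli of the products would obey $\sum k_i\ge p$. Shorten them to $k_i'$ with $\sum k_i'=p$. Since $E_k$ is increasing, repeated use of Eq. (4) gives $\sum E_{k_i}\ge\sum E_{k_i'}>E_p$. By the same argument, a merger into a single phonon needs a thermal energy of at least $E_{p_c}-E_p$, and is exponentially rare.

The leading process is therefore $\mathbf k_1+\mathbf k_2\leftrightarrow\mathbf k_3+\mathbf k_4$, with $\mathbf k_1=\mathbf p$. The occupation of the mode relaxes at the rate [3]

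$$\Gamma=\pi\!\int\!\frac{d^2k_2\,d^2k_3}{(2\pi)^4}\,|M|^2\,\delta(E_1+E_2-E_3-E_4)\,\mathcal N, \tag{5}$$

where $\mathcal N=f_2(1+f_3)(1+f_4)/(1+f_1)$ and $f_i$ are Bose functions. The mode amplitude decays at $\Gamma/2$. We write $k_T=T/c$.

To find $M$, set $c=1$ temporarily and treat all four legs $(\omega_i,\mathbf k_i)$ as incoming. A phonon has density amplitude $(k_i^2/2\rho|\omega_i|)^{1/2}$. Its velocity amplitude is this times $\mathbf w_i=\omega_i\mathbf k_i/k_i^2$. Through the cubic terms of Eq. (2), a pair with total frequency and momentum $(\Omega,\mathbf Q)$ produces a source term $a\nu+bv$, where $v$ is the velocity along $\mathbf Q$ and

$$a=e_3+\mathbf w_i\cdot\mathbf w_j-\gamma(k_i^2+k_j^2+Q^2),\qquad b=\hat{\mathbf Q}\cdot(\mathbf w_i+\mathbf w_j).$$

With $U=\Omega/Q$, the continuity and Euler equations read $U\nu=v+b$ and $Uv=W_Q\nu+a$. Hence $\nu=J/(U^2-W_Q)$, where $J=a+Ub$. The other pair, denoted by primes, couples to this field as $a'\nu+b'v=J'\nu-bb'$. Summing over the three pairings and dropping a contact term of order $\gamma k^2$,

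$$M=\frac{\sqrt{k_1k_2k_3k_4}}{4\rho}\,\mathcal A,\qquad \mathcal A=e_4+\sum_{\rm pairings}\Big[\frac{JJ'}{U^2-W_Q}-bb'\Big]. \tag{6}$$

Consider first four momenta of comparable size. At wide angles $\mathcal A=O(1)$, which contributes $O(T^7)$ to the rate at $p\sim k_T$. At angles of order $\sqrt{\ell k}$ all three denominators are of order $\ell k$. This region dominates, and in it $J=J'=2\Lambda$.

Let $K=k_1+k_2$, $x_i=k_i/K$ and $h=h(K)$. Write the propagation angles as $(\ell K/h)^{1/2}\vartheta_i$. By Eq. (4), the three denominators equal $\ell K/h$ times $s$, $-t$ and $-u$, where

$$s=x_1x_2\big[(\vartheta_1-\vartheta_2)^2+4\big],$$

$$t=\frac{x_1x_3(\vartheta_1-\vartheta_3)^2}{(x_1-x_3)^2}+4\min(x_1,x_3)+(h-1)\tau_t. \tag{7}$$

Here $\tau_t=4\min(x_1x_4,x_2x_3)$, and $u,\tau_u$ follow by exchanging $3\leftrightarrow4$. Thus

$$\mathcal A=\frac{4\Lambda^2h}{\ell K}\,R,\qquad R=\frac1s-\frac1t-\frac1u .$$

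The three terms of $R$ could cancel on the energy shell, so we evaluate their sum exactly. Momentum conservation is solved by $x_1=\cos^2\alpha$, $x_3=\cos^2\beta$ and

$$(\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4)=(X\tan\alpha,\,-X\cot\alpha,\,Y\tan\beta,\,-Y\cot\beta).$$

Energy conservation becomes $s=X^2+\sin^22\alpha=Y^2+\sin^22\beta$. This hyperbola is parametrized by $z>0$:

$$X+Y=\pm z^{1/2}\sin2(\alpha+\beta),\qquad X-Y=\mp z^{-1/2}\sin2(\alpha-\beta). \tag{8}$$

Put $S_\pm=\sin^2(\alpha\pm\beta)$ and $C_\pm=1-S_\pm$. The first two terms of $t$ are then

$$C_+z+C_-/z-2\cos(\alpha+\beta)\cos(\alpha-\beta)$$

and

$$2+2\cos(\alpha+\beta)\cos(\alpha-\beta)-2\sqrt{S_+S_-}.$$

Using $(\sqrt{S_+}-\sqrt{S_-})^2=\tau_t$, we find $t=t_0+h\tau_t$ and likewise $u=u_0+h\tau_u$, with

$$t_0=\frac{(C_+z+C_-)(1+z)}{z},\quad u_0=\frac{(S_+z+S_-)(1+z)}{z},\quad s=\frac{(C_+z+C_-)(S_+z+S_-)}{z}. \tag{9}$$

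These expressions satisfy $1/s=1/t_0+1/u_0$. Therefore

$$\boxed{R=\frac{h\tau_t}{t_0(t_0+h\tau_t)}+\frac{h\tau_u}{u_0(u_0+h\tau_u)}>0.} \tag{10}$$

A concave branch with short range forces corresponds to $\ell\to0$ at fixed $\ell/h=-3\gamma K/2>0$. Then $h\to0$ and $R$ vanishes identically. This is the known absence of four-wave scattering in the integrable Kadomtsev–Petviashvili equation [11]. The dipolar tail thus has two effects: it closes the Beliaev channel, and it supplies the entire leading four-phonon amplitude.

The transverse integrals in Eq. (5), together with the delta function, give the measure

$$\frac2c\sqrt{\frac{k_2k_3k_4}{p}}\,dX\,dY\,\delta(X^2+\sin^22\alpha-Y^2-\sin^22\beta)=\frac1c\sqrt{\frac{k_2k_3k_4}{p}}\,\frac{dz}{z},$$

where both signs in Eq. (8) have been counted. With $I=\int_0^\infty R^2\,dz/z$ and $k_4=K-k_3$,

$$\Gamma=\frac{\Lambda^4\sqrt p}{16\pi^3\rho^2c\ell^2}\int dk_2\int_0^K\! dk_3\,\frac{(k_2k_3k_4)^{3/2}}{K^2}\,h^2\,\mathcal N\,I. \tag{11}$$

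In setting (i) we restrict $k_2<(p_c-p)/2$, since the remaining thermal states are exponentially rare.

To see that this integral converges, suppose that $x_1$ is the smallest of the $x_i$. The other cases follow by symmetry. With $w=\ln(z\sqrt{C_+/C_-})$,

$$t_0=2(x_1x_3+x_2x_4)+2(x_4-x_1)\cosh w\ \ge\ \max\big[2x_4,\,(x_4-x_1)e^{|w|}\big].$$

A similar bound holds for $u_0$. Since $R\le h\tau_t/t_0^2+h\tau_u/u_0^2$,

$$I\le{\rm const}\times h^2\sum_{j=3,4}\frac{x_1^2}{x_j^2}\,\ln\frac{2x_j}{x_j-x_1}. \tag{12}$$

The only singularities are integrable logarithms. As $T\to0$ at fixed $p/k_T$ we have $h\to1$, so

$$\Gamma=\Gamma_T\,F(p/k_T),\qquad \Gamma_T=\frac{\Lambda^4k_T^5}{\rho^2c\ell^2}=\frac{\Lambda^4T^5}{\pi^2n^4d^4c^2}. \tag{13}$$

The function $F$ defined by Eq. (11) is finite, strictly positive and free of parameters.

Both tails can be evaluated. For $p\gg k_T$ we have $x_2\to0$ and $\mathcal N\to f_2$. Equation (10) reduces to

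$$R=\frac{4hx_2}{x_3x_4}\frac{z^2}{(1+z)^4},\qquad\text{so that}\qquad I=\frac4{35}\Big(\frac{hx_2}{x_3x_4}\Big)^2.$$

Equation (12) justifies taking this limit under the integral for $k_3,k_4>2k_2$, and shows that the remaining region is smaller by $(k_T/p)^{1/2}$. We use $\int_0^p(k_3k_4)^{-1/2}dk_3=\pi$ and $\int k^{7/2}f\,dk=\frac{105\sqrt\pi}{16}\zeta(9/2)k_T^{9/2}$ to obtain

$$\boxed{\Gamma\simeq\frac{3\zeta(9/2)}{64\pi^{3/2}}\,\frac{\Lambda^4\,h(p)^4}{\rho^2c\ell^2}\;p^{1/2}k_T^{9/2}.} \tag{14}$$

This is thermally assisted Beliaev decay. The phonon splits into two comparable parts, and a thermal phonon supplies the missing energy.

For $p\ll k_T$, take $k_3<k_4$ and double the result. The region $k_2<2p$ contributes $O(p^3T^2)$. For $k_2>2p$, set $\xi=k_3/p$. Then $\mathcal N\le2(1+k_2/k_T)f_2(1+f_2)/\xi$. By Eq. (12), $I$ is bounded by $\min(\xi^2,\xi^{-2})$ times an integrable logarithm. We may therefore let $x_1,x_3\to0$ inside the $\xi$ integral when $k_2\gg p$.

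In this limit $\mathcal N\to f_2(1+f_2)/\xi$, $u_0\to s$ and $R\to4x_1x_3/s^2$. With $X=2\sqrt{x_1}X'$ and $Y=2\sqrt{x_3}Y'$,

$$R=\frac1{4(1+X'^2)(1+Y'^2)},\qquad I=2\sqrt\xi\int dX'dY'\,\delta\big(1+X'^2-\xi(1+Y'^2)\big)R^2 .$$

Hence

$$\int_0^\infty\!\sqrt\xi\,I\,d\xi=\frac18\int\frac{dX'}{1+X'^2}\int\frac{dY'}{(1+Y'^2)^4}=\frac{5\pi^2}{128}.$$

The remaining integral is $\int_{2p}^\infty k_2f_2(1+f_2)\,dk_2\simeq k_T^2\ln(k_T/p)$. To logarithmic accuracy,

$$\boxed{\Gamma\simeq\frac{5}{1024\pi}\,\frac{\Lambda^4}{\rho^2c\ell^2}\;p^3k_T^2\ln\frac{k_T}{p}.} \tag{15}$$

This is the small-argument limit of Eq. (13). It does not describe the hydrodynamic limit $p\to0$ at fixed $T$.

We now turn to the limit closest to Ref. [6], namely $T\to0$ at fixed $p$. In the process behind Eq. (14), the thermal phonon arrives at an angle $\theta\sim(\ell p^2/hk_T)^{1/2}$. Once $k_T\lesssim\ell p^2$ this angle is not small, and we must return to Eq. (6).

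Let $q=k_2$ and $\eta=\ell p\ll1$, and first take $q\sim\eta p$. The other three legs have angles $\theta_i=O(\eta^{1/2})$. From here on $h=h(p)$. Define

$$(r_1,r_3,r_4)=\Big(\frac qp,-\frac q{k_3},-\frac q{k_4}\Big),\qquad\lambda_i=\ell k_i-\gamma k_i^2,\qquad\psi_i=\theta-\theta_i,$$

and also $\chi=\cos\theta$, $D=1-\chi$ and $G(\theta)=\Lambda/D-1$.

In the pairing that joins the thermal phonon to leg $i$, we have $Q\simeq k_i(1+r_i\cos\psi_i+\frac12r_i^2\sin^2\psi_i)$. The phase and group velocities of that leg are $1-\lambda_i$ and $1-2\lambda_i+\gamma k_i^2$. Through relative order $\eta$,

$$\begin{aligned}
U^2-W_Q&=2r_i(1-\cos\psi_i)\Big[1-\lambda_i+(2\lambda_i-\gamma k_i^2)\frac\chi D-2r_i\chi\Big],\\
J&=2\big[\Lambda-1+\cos\psi_i-\lambda_i(1+\chi)-\gamma k_i^2+r_i\sin^2\theta\big],\\
J'&=J_0+2r_iD .
\end{aligned}\tag{16}$$

Here $J_0=e_3+\sum_{i<j}\mathbf w_i\cdot\mathbf w_j-\gamma\sum_i k_i^2=2\Lambda+O(\eta)$, with sums over legs $1,3,4$. It is common to all three pairings. Since $bb'\simeq2(1+\chi)$, each pairing contributes to $\mathcal A$

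$$\frac{J_0}{r_i}\Big[G(\psi_i)+\lambda_i\Big(G-\frac{1+\chi+2\chi G}{D}\Big)+\gamma k_i^2\,\frac{\chi G-1}{D}\Big]+2\Lambda(1+\chi+2\chi G)+2DG-2(1+\chi). \tag{17}$$

The large terms cancel in the sum. Define $y=2\ell k_3k_4/(hqD)$. Conservation of energy and of both momentum components gives, to leading order,

$$\sum\frac{\lambda_i}{r_i}=yD,\qquad\sum\frac{\gamma k_i^2}{r_i}=(h-1)yD,\qquad\sum\frac1{r_i}=yD-1,$$

$$\sum\frac{\theta_i}{r_i}=-\sin\theta,\qquad\sum\frac{\theta_i^2}{2r_i}=(y-1)D. \tag{18}$$

We expand $G(\psi_i)$ to second order in $\theta_i$, using $G'=-\Lambda\sin\theta/D^2$ and $G''=\Lambda(2+\chi)/D^2$. The result is

$$\mathcal A=\kappa+6\Lambda D+2\Lambda y\Big[\frac\Lambda D+3\Lambda-3D+(h-1)(\chi G-1)\Big], \tag{19}$$

where $\kappa=e_4-12-8\Lambda(\Lambda-1)$.

The error in Eq. (19) is $O(\eta^{1/2})$, and it remains so as $q/p\to0$. In that limit one product has $k_3\lesssim q/\eta$. The remainders from legs 1 and 4 enter with opposite signs, at momenta differing by about $\mathbf k_3$, so they cancel up to $O(k_3\eta^{3/2}/q)$.

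Equation (19) passes two independent checks. At $\theta=\pi$ and $y=1$ it describes an inelastic process in one dimension, whose amplitude must vanish in an integrable model. It does vanish for the Calogero–Sutherland gas [12], where $h=1$, $\Lambda=2$ and $e_4=0$. It also vanishes for the weakly coupled Lieb–Liniger gas, where $h=0$, $\Lambda=3/2$ and $e_4=0$.

The last relation in Eq. (18) is the energy shell, $qD(1-y)=k_3k_4(\theta_3-\theta_4)^2/2p$, so $y<1$. Integrating Eq. (5) over the relative transverse momentum of the products yields the factor $c^{-1}[2k_3k_4/pqD(1-y)]^{1/2}$. With $\mathcal N\simeq f_q$ and $k_4=p-k_3$,

$$\Gamma=\frac{\sqrt{2p}}{256\pi^3\rho^2c}\int_0^\infty\! dq\,q^{3/2}f_q\int_{-\pi}^{\pi}\! d\theta\int_{y<1}\! dk_3\,\frac{(k_3k_4)^{3/2}\,\mathcal A^2}{\sqrt{D(1-y)}}. \tag{20}$$

For $k_T\gg\ell p^2/h$, small angles dominate and $\mathcal A\simeq2\Lambda^2hy/D$. Changing variables from $\theta$ to $y$ and using $\int_0^1y^3(1-y)^{-1/2}dy=32/35$, we recover Eq. (14), including its coefficient. The two expansions therefore match.

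For $k_T\ll\ell p^2/h$, the condition $y<1$ confines $k_3$ to the two ends of $(0,p)$. The process becomes the scattering of a thermal phonon by a quasi-particle, of the type studied in 3D in Refs. [2,13]. At each end $dk_3=hqD\,dy/2\ell p$. Using $\int q^4f_q\,dq=24\zeta(5)k_T^5$ and $\int_0^1y^{3/2}(1-y)^{-1/2}dy=3\pi/8$, we find

$$\boxed{\Gamma\simeq\frac{9\zeta(5)}{256\pi}\,\frac{\mathcal C\,h^{5/2}}{\rho^2c\,\ell^{5/2}}\;\frac{k_T^5}{p^{1/2}}.} \tag{21}$$

Here $\mathcal C=\langle(D\mathcal A)^2\rangle$, where the average is uniform in $\theta$ and has weight $y^{3/2}(1-y)^{-1/2}$ in $y$. The required moments are $\langle y\rangle=5/6$, $\langle y^2\rangle=35/48$, and $\langle D^j\rangle=1,\frac32,\frac52,\frac{35}8$ for $j=1,\dots,4$.

In setting (i), Eq. (19) gives $D\mathcal A=\frac92hy\cos\theta-3[3+(h-4)y]\sin^2\theta$, so

$$\mathcal C=\tfrac9{32}\,(35h^2-10h+8). \tag{22}$$

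Equations (21) and (22) give the leading low temperature rate at every fixed $p/p_c<1$. Its coefficient grows as $(p_c-p)^{-9/2}$ towards the threshold.

In setting (ii),

$$\mathcal C=\tfrac32\kappa^2+\big(\tfrac{55}3\Lambda^2+5\Lambda\big)\kappa+\tfrac{1435}{24}\Lambda^4+\tfrac{45}2\Lambda^3+\tfrac{315}{32}\Lambda^2. \tag{23}$$

Both expressions equal $297/32$ where the two settings overlap.

Since Eq. (14) rises with $p$ while Eq. (21) falls for $p\ll p_c$, the damping is *non-monotonic*. It has a local maximum at $p\sim(k_T/\ell)^{1/2}$, of height proportional to $T^{19/4}$.

It remains to ask whether the golden rule is adequate, given its failure for short range forces in 2D [5]. An additional loop at momentum $k$ brings a squared vertex $\Lambda^2ck^3/\rho$, a phase space $k^2\sqrt{\ell k}$ and two energy denominators $c\ell k^2$. Its relative size is

$$\epsilon(k)\sim\frac{\Lambda^2k^{3/2}}{\rho c\,\ell^{3/2}}\,(1+2f_k), \tag{24}$$

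up to logarithms from soft lines attached to harder ones. This is $O(T^{3/2})$ for thermal phonons and decreases as $Tk^{1/2}$ for softer ones. In setting (i) it is $O(mV(0))$ at $k\sim p_c$. The cancellation in Eq. (18) expresses conservation laws, which loops also respect.

For a cubic dispersion the same estimate grows as $T/k$ at small $k$, in line with Ref. [5]. The $k^2$ term is thus what keeps the dipolar phonon gas weakly coupled. We stress that Eq. (24) is a power counting estimate, and that we have not proved convergence of the perturbation series.

The rate $\Gamma$ could be measured from the decay of a Bragg-excited density wave in a uniform planar trap. For $^{164}$Dy ($md^2\approx21$ nm) with $n=30\,\mu{\rm m}^{-2}$ and $c=3$ mm/s, one has $p_c\approx10\,\mu{\rm m}^{-1}$ and $cp_c\approx240$ nK. At $T=20$ nK and $p=3\,\mu{\rm m}^{-1}$, Eq. (14) gives a rate of order $10\,{\rm s}^{-1}$. These parameters are not deep in the asymptotic regime, so this is only an order of magnitude. A measurement must reach $T\ll c(p_c-p)$ to separate the power law from the activated Landau damping of Ref. [8].

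In conclusion, the phonons that are stable at $T=0$ in a quasi-2D dipolar gas acquire a power-law damping rate at low temperature. It is given by Eq. (11) for $\ell p^2\ll k_T$ and by Eq. (20) for $p\gg k_T$, and these ranges overlap. The limiting laws (14), (15) and (21) contain no adjustable parameter. At small momenta they require only the dipole moment and the equation of state, so they apply also to strongly correlated superfluids of polar molecules.
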